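\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\db}{\bar\partial}

\numberwithin{equation}{section}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Minimal tori in spheres and complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

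\begin{abstract}
We prove that $S^n$, $n\geq 3$, and $\CP^n$, $n\geq 2$, contain linearly full non-isotropic minimal tori of every sufficiently large spectral genus, and that the spectral curves of such tori are dense. In particular, these tori occur in families of arbitrarily large dimension.
\end{abstract}

\maketitle

Harmonic tori have been described in terms of algebraic curves by Hitchin \cite{Hit} for $S^3$, by Ferus, Pedit, Pinkall and Sterling \cite{FPPS} for $S^4$, and, after Burstall's finite type theorem \cite{Bur}, by McIntosh \cite{Mc1,Mc2} for $\CP^n$. Krichever and Nekrasov \cite{KN1,KN2} treat spheres of any dimension by means of Prym varieties. The isotropic maps, which come from holomorphic curves \cite{EW}, are excluded from these descriptions. In each of them a spectral curve yields a family of harmonic maps of the plane, and these descend to a torus only if certain abelian integrals satisfy rationality conditions.

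Whether these conditions can be met in a prescribed genus is the basic existence problem of the theory; see \cite[\S1]{Car2} and \cite[\S1]{KN2}. It has been solved for constant mean curvature tori in $\R^3$ \cite{EKT,Jag}, for minimal tori in $S^3$ \cite{Car1}, and for minimal Lagrangian tori in $\CP^2$ \cite{CM}, which lift to Legendrian tori in $S^5$. Density of the solutions is known for constant mean curvature tori in $S^3$ \cite{CS}. For general $n$ we are aware only of solutions of low genus, such as those in \cite{Bry,JL,Tan}. (For high-dimensional families of minimal surfaces in spheres from a different point of view, see \cite{Can}.) The case of minimal, i.e.\ conformal, maps is delicate, since there are exactly as many conditions as parameters. In this article we solve the problem for all $n$. The terminology is explained in \S\ref{curves} and \S\ref{closing}.

\begin{mtheorem}
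Let $M=\CP^n$ with $n\geq2$, or $M=S^n$ with $n\geq 3$. Let $d\geq0$ be an integer such that
\begin{itemize}
\item $d\geq n-4$, if $M=\CP^n$;
\item $d\geq\lfloor n/2\rfloor-2$, and $d\geq1$ when $n$ is even, if $M=S^n$.
\end{itemize}
Then the space $\cS$ of spectral curves for $M$ of spectral genus $d$ is nonempty, and the periodic curves are dense in it.

Each periodic curve determines a lattice $L\subset\C$ and a real $d$-parameter family of linearly full, non-isotropic, conformal minimal immersions $\C/L\to M$, no two of which differ by an element of $U(n+1)$, respectively $O(n+1)$.
\end{mtheorem}

Translations of $\C/L$ account for at most two of the parameters. Hence every such $M$ contains families of full non-isotropic minimal tori of arbitrarily large dimension. For $\CP^n$ with $n\leq4$ and $S^n$ with $n\leq 6$ the theorem covers every $d$ for which $\cS$ is nonempty.

We show that the periods are local coordinates on a dense open subset of $\cS$. For this statement the bound on $d$ is sharp: below it the period map has no regular point, although the parameter count is unchanged (Remark \ref{sharp}). We do not decide whether tori exist for these finitely many $d$. Nor do we claim that our curves account for all minimal tori: they are smooth, and for spheres they carry an involution with at most four fixed points.

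The differential of the period map is a multiplication map of Petri type. As in \cite{EKT,Jag,Car1,CM}, we study it by induction, through nodal curves. The new ingredient is to do this in the complex Hurwitz space, for all normalisations of the differentials at once. Monodromy then makes the computation at a node elementary, and all real components are treated together.

\section{Background material}

\subsection{Minimal immersions}\label{harm}
Write $\partial=\partial/\partial z$. Let $\psi:\C\to\C^{n+1}\setminus\{0\}$ be smooth, with $\langle\db\psi,\psi\rangle=0$. Then $\nabla\psi=\partial\psi-(\partial\log|\psi|^2)\psi$ is the component of $\partial\psi$ orthogonal to $\psi$. The map $[\psi]:\C\to\CP^n$ is harmonic if and only if
\begin{equation}\label{schr}
\db\nabla\psi=U\psi
\end{equation}
for some function $U$, necessarily $U=-|\nabla\psi|^2/|\psi|^2$. It is weakly conformal if and only if $\langle\nabla\psi,\db\psi\rangle=0$. If both conditions hold and $\nabla\psi$ has no zeros, then $[\psi]$ is a minimal immersion. It is non-isotropic as soon as $\langle\partial^2\psi,\db\psi\rangle\neq0$.

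If $\psi$ takes values in the unit sphere of a real form $\R^{n+1}$, the same conditions say that $\psi:\C\to S^n$ is a minimal immersion. This is non-isotropic as soon as $\langle\partial^2\psi,\db^2\psi\rangle\neq0$.

\subsection{Spectral curves}\label{curves}
In order to treat the two targets together, we define integers $N,\varepsilon,e,m$ by
\begin{align*}
M&=\CP^n: & N&=n+1,\quad \varepsilon=0, & e&=2, & m&=3,\\
M&=S^n: & 2N+\varepsilon&=n+1,\quad \varepsilon\in\{0,1\}, & e&=1, & m&=4.
\end{align*}
Let $C$ be a smooth connected projective curve of genus $g$, and $\lambda:C\to\PP^1$ a map of degree $N$ with a zero and a pole of order $e+1$. We require all other ramification points to be simple, and to lie over distinct points of $\C\setminus\{0,1\}$.

For $\CP^n$ put $X=C$. For $S^n$ let $X$ be a double cover of $C$, with involution $\mu$, branched at this zero and this pole and at $2\varepsilon$ further points. The values of $\lambda$ at the latter must differ from each other, from $1$, and from the branch values of $C\to\PP^1$. We call $(X,\lambda)$ a {\em covering}.

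On $X$ the function $\lambda$ has a zero $P$ and a pole $Q$ of order $m$. Its remaining ramification points are simple and form a set $R$. If $\varepsilon=1$, then $R$ contains two fixed points $F,F'$ of $\mu$. We put $D=\lambda^{-1}(1)\subset X$, and denote images in $C$ by a bar. By the Riemann--Hurwitz formula, $R/\mu$ has $2w$ elements, where
\begin{equation}\label{w}
w=g+N-e-1+\varepsilon .
\end{equation}
{\em Odd} means anti-invariant under $\mu$, and odd parts carry a superscript $-$. For $\CP^n$, every condition involving $\mu$ or oddness is to be ignored. The {\em spectral genus} is $d=\dim H^0(X,K_X)^-=g+\varepsilon$. The hypothesis of Theorem A reads
\begin{equation}\label{range}
g\geq \max(0,\,N-2e-1).
\end{equation}
Coverings with labelled fibre $D$ are parametrised by a smooth quasi-projective Hurwitz space $\cH$. The $2w$ branch values in $\lambda(R)$ are local coordinates on it.

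\begin{definition}
A {\em spectral curve} is a covering with an antiholomorphic involution $\rho$, commuting with $\mu$, such that $\lambda\circ\rho=1/\bar\lambda$ and the fixed set of $\rho$ is $\{|\lambda|=1\}$.
\end{definition}

Equivalently, $X$ is the double of a connected branched covering $X_+=\{|\lambda|\leq1\}$ of the closed disc. We have $Q=\rho P$, and we take $F\in X_+$, so that $F'=\rho F$. The space $\cS$ of spectral curves is a real manifold of dimension $2w$. Locally it is the totally real submanifold of $\cH$ on which the branch values are symmetric about the unit circle. For $\CP^n$ these are the generic smooth curves which \cite{Mc1,Mc2} attach to conformal maps of the lowest isotropy order.

\section{Minimal tori from algebraic curves}

The construction below uses the Baker--Akhiezer functions of \cite{DKN,VN}, in the manner of \cite{Mc2,Mir,KN1}. We give the proofs, since we need the reality conditions and the even-dimensional spheres in a precise form.

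Let $X$ be a spectral curve, and write $f^*=\overline{f\circ\rho}$. Choose a parameter $\zeta$ at $P$ with $\zeta^m=\lambda$. Then $\zeta^*$ is a parameter at $Q$, and $\zeta\circ\mu=-\zeta$. For $x$ in the interior of $X_+$, the Green function of $X_+$ provides a differential $\Omega_x$ on $X$ with simple poles of residues $1,-1$ at $x,\rho x$, such that $\Omega_x/2\pi i$ is positive along $\partial X_+$. Put $\Omega=\Omega_P-\varepsilon c\,\Omega_F$, where $c>0$ is so small that $\Omega/2\pi i$ is still positive there.

The differential $\Omega$ is $\mu$-invariant, and has $g(X)+\varepsilon$ zeros in $X_+$. For $\CP^n$ let $\Delta$ be their sum. For $S^n$ none of them is fixed by $\mu$, so we can write their sum as $Z+\mu Z$, and we put $\Delta=Z+\rho\mu Z$. In either case $\Delta+\rho\Delta$ is the divisor of zeros of $\Omega$.

Let $T$ be an odd polynomial in $1/\zeta$ without constant term. For $i,j\in\Z$, let $B_T(i,j)$ be the space of meromorphic functions $\psi$ on $X\setminus\{P,Q\}$, with poles bounded by $\Delta$, such that
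\begin{itemize}
\item $e^{-T}\psi$ has a pole of order at most $i$ at $P$;
\item $e^{T^*}\psi$ has a pole of order at most $j$ at $Q$;
\item $\psi(F)=\psi(F')$, if $\varepsilon=1$.
\end{itemize}
These are sections of a line bundle of degree $g(X)+\varepsilon+i+j$, subject to $\varepsilon$ linear conditions. Hence $\dim B_T(i,j)\geq i+j+1$. For $\psi\in B_T(0,0)$ we call $(e^{-T}\psi)(P)$ and $(e^{T^*}\psi)(Q)$ the {\em leading coefficients}.

\begin{lemma}\label{BA}
We have $B_T(0,-1)=0$, and $\dim B_T(i,j)=i+j+1$ for $i,j\geq0$. The line $B_T(0,0)$ has a generator $\psi_T$ with leading coefficients $1$ at $P$ and $\xi_T>0$ at $Q$. For $S^n$, $\xi_T=1$ and $\psi_T^*\circ\mu=\psi_T$.
\end{lemma}

\begin{proof}
Let $0\neq\psi\in B_T(0,0)$ have leading coefficients $\xi_P,\xi_Q$. The only poles of $\psi\psi^*\Omega$ in $X_+$ are $P$ and $F$, and the residue theorem gives
$$\xi_P\bar\xi_Q=\frac1{2\pi i}\int_{\partial X_+}|\psi|^2\,\Omega+\varepsilon c\,|\psi(F)|^2>0 .$$
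This proves the first two sentences. For $S^n$, $\psi_T^*\circ\mu$ belongs to $B_T(0,0)$, because $T$ is odd and $\rho\mu\Delta=\Delta$. Its leading coefficients are $\xi_T$ and $1$. Thus it equals $\xi_T\psi_T$, and $\xi_T^2=1$.
\end{proof}

Since the dimension of $B_T(0,0)$ is constant, $\psi_T$ depends smoothly on $T$. We identify $\C^{n+1}$ with the space of functions on $D$, or on $D\cup\{F\}$ if $\varepsilon=1$, and give it the hermitian product
$$\langle\psi,\psi'\rangle=\sum_{O\in D}\frac{\Omega}{d\log\lambda}(O)\,\psi(O)\overline{\psi'(O)}+\varepsilon c\,\frac{1-|\lambda(F)|^2}{|1-\lambda(F)|^2}\,\psi(F)\overline{\psi'(F)} .$$
It is positive definite. Let $\psi\in B_T(i,j)$, $\psi'\in B_T(i',j')$ and $\omega=\psi\psi'^*\Omega$. Then $\omega$ has poles of order at most $i+j'+1$ at $P$ and $j+i'+1$ at $Q$. The residue theorem for $\omega/(1-\lambda)$ gives
\begin{equation}\label{res}
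\langle\psi,\psi'\rangle=\Res_P\frac{\omega}{1-\lambda}+\Res_Q\frac{\omega}{1-\lambda}.
\end{equation}
In particular $|\psi_T|^2=\xi_T$. Suppose that $\omega$ is holomorphic at $Q$. Its residues at $F$ and $F'$ cancel, so $\Res_P\omega=0$. Therefore \eqref{res} vanishes if the pole of $\omega$ at $P$ has order at most $m$, and does not vanish if the order is $m+1$.

Put $\psi(z)=\psi_{T+z/\zeta}$, and let $f_T(z)$ be the point of $M$ given by the values of $\psi(z)$. For $S^n$ this makes sense by Lemma \ref{BA}: the vector $\psi(z)$ has length one, and lies in the real form defined by $\psi(\mu O)=\overline{\psi(O)}$, $\psi(F)\in\R$.

\begin{proposition}\label{imm}
The map $f_T:\C\to M$ is a linearly full, non-isotropic, conformal minimal immersion.
\end{proposition}

\begin{proof}
We drop the subscript $T+z/\zeta$. Differentiating the expansions at $P$ and $Q$ gives
$$\db\psi\in B(-1,1),\qquad \nabla\psi=\partial\psi-(\partial\log\xi)\psi\in B(1,-1).$$
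The leading term of $e^{-T-z/\zeta}\nabla\psi$ at $P$ is $1/\zeta$. It follows that $\db\nabla\psi\in B(0,0)$, which is \eqref{schr}. By the remarks after \eqref{res}, $\langle\psi,\db\psi\rangle=\langle\nabla\psi,\db\psi\rangle=0$. For $\langle\partial^2\psi,\db\psi\rangle$ in the case of $\CP^n$, and $\langle\partial^2\psi,\db^2\psi\rangle$ in the case of $S^n$, the form $\omega$ is holomorphic at $Q$ and has a pole of order exactly $m+1$ at $P$. So these products do not vanish.

Suppose that the vector $\nabla\psi(z)\in\C^{n+1}$ is zero. Then the functions $\nabla\psi$ and $\nabla\psi/(1-\lambda)$ are linearly independent elements of $B(1,-1)$, contradicting $B(0,-1)=0$. Hence $f_T$ is an immersion. Finally, $\psi,\partial\psi,\dots,\partial^i\psi$ span $B(i,0)$, and this space maps onto $\C^{n+1}$ for large $i$. Thus $f_T$ is full.
\end{proof}

\subsection{The period map}\label{period}
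In this subsection $X$ is any covering, and $\Lambda\subset H_1(X,\R)^-$ is any Lagrangian subspace. Choose parameters $\zeta_P,\zeta_Q$ with $\zeta_P^m=\lambda$ and $\zeta_Q^m=1/\lambda$. By Riemann's bilinear relations, odd holomorphic differentials correspond bijectively to their periods on $\Lambda$. Hence there is a unique odd differential $\Theta_P$ which has zero periods on $\Lambda$ and whose only pole is at $P$, with principal part $d(1/\zeta_P)$. Define $\Theta_Q$ in the same way. The classes of $\Theta_P,\Theta_Q$ lie in the space
$$V=\{\alpha\in H^1(X,D;\C)^-;\ \alpha|_\Lambda=0\}.$$
Let $\Pi\subset V$ be their span.

Poincar\'e duality pairs $H^1(X,D)$ with $H^1(X\setminus D)$. If $\Theta$ is of the second kind and regular along $D$, and $\omega\in H^0(K_X(D))$, then, up to a universal constant,
\begin{equation}\label{pair}
\bigl([\Theta],\omega\bigr)=\sum_{\text{poles of }\Theta}\Res\Bigl(\omega\int\Theta\Bigr).
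\end{equation}
The annihilator of $H^0(K_X(D))^-$ is $H^0(K_X)^-$, which is a complement to $V$. So $V^*\simeq H^0(K_X(D))^-$, and by \eqref{pair} the annihilator of $\Pi$ is
$$W=H^0\bigl(X,K_X(D-P-Q)\bigr)^- .$$
Odd differentials form a line bundle $\cK$ on $C$. It has degree $2g-2$ for $\CP^n$, and $2g-1+\varepsilon$ for $S^n$. We have $W=H^0\bigl(C,\cK(\bar D-\bar P-\bar Q)\bigr)$, and the degree of this bundle exceeds $2g-2$. Consequently $\dim\Pi=2$ and $\dim W=w$.

Transporting $\Lambda$ and $V$ in parallel, we obtain a holomorphic map $\Pi$ from the universal cover of a component of $\cH$ to $\Gr_2(V)$. Both spaces have dimension $2w$.

\begin{proposition}\label{petri}
The differential of $\Pi$ is invertible at $X$ if and only if the map
$$\beta:W\oplus W\longrightarrow\C^{R/\mu},\qquad(\omega_1,\omega_2)\longmapsto(\omega_1\Theta_P+\omega_2\Theta_Q)\big|_R$$
is an isomorphism.
\end{proposition}

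\begin{proof}
This is Rauch's variational formula \cite{Rau}. Move one branch value $\lambda_0$ with unit speed, and differentiate $\Theta_P$ at fixed $\lambda$. The result $\dot\Theta_P$ is of the second kind, and represents the derivative of $[\Theta_P]$. Its poles lie at the points of $R$ over $\lambda_0$. At such a point take a coordinate $x$ with $x^2=\lambda-\lambda_0$, and write $\Theta_P=p(x)dx$. The principal part of $\int\dot\Theta_P$ is then $-p(0)/2x$.

By \eqref{pair}, $([\dot\Theta_P],\omega)$ is a fixed nonzero multiple of the value of $\omega\Theta_P/dx^2$ at this point. (If there are two such points, they contribute equally, as $\omega\Theta_P$ is $\mu$-invariant.) The same holds for $\Theta_Q$. The cotangent space of $\Gr_2(V)$ at $\Pi$ is $\Pi\otimes W$, and so $\beta$ is the transpose of $d\Pi$, up to scaling its components.
\end{proof}

\begin{remark}\label{sharp}
If $g<N-2e-1$, then $\cO_C\bigl(\bar D-(e+1)(\bar P+\bar Q)\bigr)$ has degree at least $g$, and hence a nonzero section $h$. The pair $(h\Theta_Q,-h\Theta_P)$ lies in the kernel of $\beta$. Thus $d\Pi$ is nowhere invertible.
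\end{remark}

\subsection{Closing conditions}\label{closing}
For a spectral curve we take $\zeta_P=\zeta$, $\zeta_Q=\zeta^*$, and let $\Lambda$ be the $(-1)$-eigenspace of $\rho$. It is Lagrangian, because $\rho$ reverses the intersection form. Since $\rho$ fixes $D$ pointwise, $V$ is the $\rho$-invariant part of $H^1(X,D;\C)^-$, and is defined over $\Q$. Moreover $\Theta_Q=\overline{\rho^*\Theta_P}$, so that $[\Theta_Q]=\overline{[\Theta_P]}$ and $\Pi$ is defined over $\R$.

\begin{definition}
A spectral curve is {\em periodic} if $\Pi$ is defined over $\Q$.
\end{definition}

\begin{proposition}\label{tori}
If $X$ is periodic, then all the maps $f_T$ are invariant under one lattice $L$. They include a $d$-parameter family in which no two members differ by an element of $U(n+1)$, respectively $O(n+1)$.
\end{proposition}

\begin{proof}
The numbers $\gamma\in\C$ for which $\gamma\Theta_P-\bar\gamma\Theta_Q$ has all its periods on $H_1(X,D;\Z)$ in $2\pi i\Z$ form a lattice. Let $L$ be twice this lattice. For such a $\gamma$, the function $h=\exp\int(\gamma\Theta_P-\bar\gamma\Theta_Q)$ is single-valued, and can be normalised to be $1$ on $D$. For $S^n$ we have $h\cdot(h\circ\mu)=1$, so the leading coefficient of $h$ at $P$ and its values at $F,F'$ are $\pm1$. By Lemma \ref{BA},
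\begin{equation}\label{floq}
\psi(z+2\gamma)=\kappa\, h^2\,\psi(z),
\end{equation}
where the constant $\kappa$ does not depend on $T$, and equals $1$ for $S^n$. Hence $f_T$ is $L$-periodic.

Suppose that $f_T$ and $f_{T'}$ are congruent, and let $\psi,\psi'$ be the corresponding functions of $z$. The potential $U$ and the curvature $\partial\db\log\xi$ are invariants of the map. By \eqref{floq} the ratio $\xi/\xi'$ is $L$-periodic. As its logarithm is harmonic, it is constant. Thus $\psi$ and $\psi'$ solve the same equation \eqref{schr}, and $\chi=\psi'/\psi$ satisfies
$$\partial\db\chi+\frac{\db\psi}{\psi}\,\partial\chi+\frac{\nabla\psi}{\psi}\,\db\chi=0 .$$
At $P$ we have $\db\psi/\psi=O(\zeta)$, $\nabla\psi/\psi=1/\zeta+O(1)$ and $\chi=e^{T'-T}(1+\sum_{s\geq1}\chi_s\zeta^s)$, with $L$-periodic coefficients $\chi_s$. If $\chi_1,\dots,\chi_{s-1}$ are constant, the equation gives $\db\chi_s=0$, and so $\chi_s$ is constant as well. Therefore $\chi$ does not depend on $z$.

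Differentiating in $z$, we get $\chi B_T(i,0)=B_{T'}(i,0)$ for all $i\geq0$. For large $i$ these spaces have no base points, so the line bundles defined by $T$ and $T'$ are isomorphic. This means that $[T]-[T']$ lies in the period lattice of the Jacobian, where $[T]\in H^0(K_X)^*$ is the functional $\omega\mapsto\Res_PT\omega-\Res_QT^*\omega$.

The odd holomorphic differentials with $\overline{\rho^*\omega}=-\omega$ form a real space of dimension $d$, on which $[T]=2\operatorname{Re}\Res_PT\omega$. No nonzero $\omega$ in this space is annihilated by every $[T]$. Hence $T\mapsto[T]$ is injective on some real subspace of dimension $d$, and a small ball in this subspace gives the required family.
\end{proof}

\section{Proof of Theorem A}

We describe coverings by their monodromy at the base point $1$. For $\CP^n$, label $D$ by $1,\dots,N$, put $\theta=(1\ 2\ 3)$, and call every transposition a {\em reflection}. For $S^n$, label $D$ by $\pm1,\dots,\pm N$, with $\mu$ changing the sign, and put $\theta=(1\ 2\ {-1}\ {-2})$. The {\em reflections} are then the permutations $(i\ j)(-i\ {-j})$ with $j\neq\pm i$. The monodromy around $\lambda(F)$ is a transposition $\phi=(i\ {-i})$; it is to be omitted below when $\varepsilon=0$.

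To reflections $s_1,\dots,s_k$ we attach a graph. Its vertices are $1,\dots,N$, with the $e+1$ vertices moved by $\theta$ merged into a single root, and each $s_i$ is an edge. The graph is connected precisely when $\theta,s_1,\dots,s_k$ act transitively on $D$.

\begin{lemma}\label{trans}
If the graph is connected, then the group generated by $\theta,s_1,\dots,s_k$ acts transitively by conjugation on the set of all reflections.
\end{lemma}

\begin{proof}
If $N=e+1$, the powers of $\theta$ suffice. Otherwise some $s_i$ joins the root to another vertex. Its conjugates under powers of $\theta$, together with the other $s_j$, generate the Weyl group of type $A_{N-1}$, respectively $D_N$ with $N\geq3$. In these groups all reflections are conjugate.
\end{proof}

A surface $X_+$ is given by branch values in the disc and a tuple $(\theta,\phi,s_1,\dots,s_k)$ with connected graph. The first Betti number of the graph is $k-N+e+1=g$. Such tuples exist for each $g\geq0$, so $\cS$ is nonempty. The double $X$ has monodromy
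$$(\theta,\phi,s_1,\dots,s_k,s_k,\dots,s_1,\phi,\theta^{-1}).$$
Two adjacent equal involutions have trivial product. By changing the system of paths, such a pair can be moved to any position, and can be conjugated by any product of the other entries, while those stay unchanged. Hence every spectral curve is {\em standard}, by which we mean that its monodromy can be written as
\begin{equation}\label{std}
(\theta,\theta^{-1},\phi,\phi,s_1,s_1,\dots,s_k,s_k).
\end{equation}

\begin{proposition}\label{main}
Let $X$ be a standard covering satisfying \eqref{range}, and let $\Lambda\subset H_1(X,\R)^-$ be any Lagrangian subspace. Then $\det\beta$ does not vanish identically on the universal cover of the component of $\cH$ containing $X$.
\end{proposition}

This implies Theorem A. Indeed, $\cS$ is totally real of maximal dimension, so $\det\beta$ cannot vanish on an open subset of $\cS$. By Proposition \ref{petri}, $\Pi$ is a local diffeomorphism from a dense open subset of $\cS$ to the real Grassmannian $\Gr_2(V_\R)$. Rational planes are dense in the latter, and therefore periodic curves are dense in $\cS$. Propositions \ref{imm} and \ref{tori} supply the tori.

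We prove Proposition \ref{main} by induction on $g$, keeping $e$ and $\varepsilon$ fixed.

\begin{lemma}
Proposition \ref{main} holds for $g=0$.
\end{lemma}

\begin{proof}
The differentials $\Theta_P,\Theta_Q$ are sections of $\cK(e\bar P+e\bar Q)\simeq\cO_{\PP^1}(l)$, where $l=e+\varepsilon\leq2$. Also $W\simeq H^0(\cO_{\PP^1}(w-1))$, and $w\leq l$ by \eqref{w} and \eqref{range}. There is nothing to prove if $w=0$.

If $w=l$ and $(\omega_1,\omega_2)\in\ker\beta$, then $\omega_1\Theta_P+\omega_2\Theta_Q$ has degree $2w-1$ and $2w$ zeros, so it vanishes. This forces $\omega_1=\omega_2=0$, provided that $\Theta_P,\Theta_Q$ have no common zero. The only other case is $w=1$, $l=2$. Then we need the pencil spanned by $\Theta_P,\Theta_Q$ to separate the two points of $R$.

Let $\varepsilon=0$. Then $X$ has a coordinate $x$ with $P=0$ and $Q=\infty$. The differentials are multiples of $dx/x^2$ and $dx$, and have no common zero. The case $w=1$, $l=2$ is that of $\CP^3$, where $\lambda$ is a multiple of $x^3(x-p)/(x-p')$. The points of $R$ are the roots of $3x^2-(2p+4p')x+3pp'$, and their squares differ for general $p,p'$.

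Let $\varepsilon=1$. Then $X$ is an elliptic curve with origin $P$ and half-periods $Q,F,F'$. The differentials are multiples of $(\wp(x)+c)dx$ and $(\wp(x-Q)+c)dx$, where $c=-\int_\sigma\wp\,dx/\int_\sigma dx$ and $\sigma$ spans $\Lambda$. For a fixed $X$, they have a common zero for only finitely many values of $c$. They separate $F$ and $F'$ unless $(\wp(F)+c)^2=(\wp(F')+c)^2$, which excludes one more value. By Legendre's relation, different lines $\Lambda$ give different $c$. The point $\bar F$ moves freely, so the family is not isotrivial, and its monodromy group has finite index in $SL(2,\Z)$. The orbit of $\Lambda$ is thus infinite, and some element of it avoids the excluded values.
\end{proof}

Now let $g\geq1$, and suppose that $\det\beta$ vanishes identically. Choose a spanning tree in the graph of \eqref{std}. We degenerate $X$ to a nodal curve $X_0$ by letting the two branch values of a pair $(s_i,s_i)$ collide.

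\begin{itemize}
\item[(a)] If $g>N-2e-1$, we do this for one edge outside the tree. The normalisation $X'$ of $X_0$ is a standard covering with invariants $(g-1,N)$.
\item[(b)] If $g=N-2e-1$, the tree has a leaf $j$ other than the root. Using Lemma \ref{trans}, we conjugate the pairs outside the tree so that exactly one of them involves $j$. We also arrange that $\phi$ does not involve $j$. We then degenerate both edges at $j$. The curve $X_0$ consists of a standard covering $X'$ with invariants $(g-1,N-1)$, a rational curve $E$, and, for $S^n$, the curve $\mu E$. The curve $E$ is mapped isomorphically to $\PP^1$ by $\lambda$, and meets $X'$ in two nodes.
\end{itemize}

In both cases $X'$ satisfies \eqref{range}. We obtain a family $X_q$ over a disc, given near each node by
\begin{equation}\label{node}
xy=q,\qquad\lambda=t+x+y,
\end{equation}
where $t$ is the value of $\lambda$ at the node. Let $\delta_1$ be one vanishing cycle. All of them are homologous to $\pm\delta_1$ or $\pm\mu\delta_1$. Put $\delta=\delta_1$ for $\CP^n$, and $\delta=\delta_1-\mu\delta_1$ for $S^n$. Then $\delta$ is a nonzero element of $H=H_1(X_q,\R)^-$, and $\delta^\perp/\delta\simeq H_1(X',\R)^-$. The monodromy around $q=0$ acts on $H$ as a nontrivial transvection along $\delta$.

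\begin{lemma}
After transporting $\Lambda$ along a loop in $\cH$, we may assume that $\delta\notin\Lambda$.
\end{lemma}

\begin{proof}
Otherwise the monodromy orbit of $\delta$ spans an isotropic invariant subspace $I\subset H$. The monodromy representation of a smooth projective family over a smooth quasi-projective base is semisimple \cite[4.2.6]{Del}, so $I$ has an invariant complement $I'$. The transvection along $\delta\in I$ preserves $I'$, and therefore $\delta$ is orthogonal to $I'$. It is also orthogonal to $I$, which contradicts $\delta\neq0$.
\end{proof}

It follows that $\Lambda\cap\delta^\perp$ projects isomorphically onto a Lagrangian subspace $\Lambda'$ of $H_1(X',\R)^-$. Denote by $\Theta'_P,\Theta'_Q,W',\beta'$ the objects attached to $(X',\Lambda')$, and extend $\Theta'_P,\Theta'_Q$ by zero to the other components of $X_0$. We can move $X'$ in its Hurwitz space, carrying the nodes along. By the inductive hypothesis we may therefore assume that $\beta'$ is an isomorphism. We now fix $X'$; the values $t$ remain free.

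The Lagrangian subspace $\Lambda_0=(\Lambda\cap\delta^\perp)+\R\delta$ is fixed by the monodromy around $q=0$. Let $\tilde\Theta_P,\tilde\Theta_Q$ be the differentials of \S\ref{period} normalised with respect to $\Lambda_0$. Let $\nu$ be the odd holomorphic differential with period $1$ on $\delta$ and periods zero on $\Lambda\cap\delta^\perp$. Choose $\sigma\in\Lambda$ with $\sigma\cdot\delta\neq0$, and put
$$u=\int_\sigma\tilde\Theta_P,\qquad v=\int_\sigma\tilde\Theta_Q,\qquad\tau=-\Bigl(\int_\sigma\nu\Bigr)^{-1}.$$
Then
\begin{equation}\label{theta}
\Theta_P=\tilde\Theta_P+\tau u\,\nu,\qquad\Theta_Q=\tilde\Theta_Q+\tau v\,\nu .
\end{equation}

The space $\Lambda_0$ is represented by vanishing cycles and by cycles avoiding the nodes. Hence $\tilde\Theta_P,\tilde\Theta_Q,\nu$ extend holomorphically to $q=0$, as sections of the relative dualising sheaf (cf.\ \cite[Ch.~III]{Fay}). Their limits are $\Theta'_P$, $\Theta'_Q$, and a differential with nonzero residue at every node. As $\tilde\Theta_P,\tilde\Theta_Q$ have zero periods on the vanishing cycles, they have holomorphic primitives on the surface \eqref{node}. So $u$ and $v$ also extend to $q=0$. From now on these letters denote their values there.

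For a node with branches $a$ and $b$, and a differential $\Theta$ regular on both branches, write
$$\{\Theta\}=\frac{\Theta}{d\lambda}(a)-\frac{\Theta}{d\lambda}(b).$$

\begin{lemma}\label{wron}
For a general choice of the values $t$, we have $u\{\Theta'_Q\}-v\{\Theta'_P\}\neq0$ at every node.
\end{lemma}

\begin{proof}
The numbers $u,v$ are the integrals of $\Theta'_P,\Theta'_Q$ over a chain in the normalisation of $X_0$. Since $\sigma\cdot\delta\neq0$, the boundary of this chain contains a nonzero multiple of $a-b$ at each node. When one value $t$ varies, $(du/dt,dv/dt)$ is therefore a fixed nonzero multiple of $(\{\Theta'_P\},\{\Theta'_Q\})$. Our expression is thus proportional to the Wronskian of $u$ and $v$. If it vanished identically, some $\Theta=c_1\Theta'_P+c_2\Theta'_Q\neq0$ would satisfy $\{\Theta\}=0$ for all $t$.

In case (b) this says that $\Theta$ vanishes on $X'$, which is absurd. In case (a) it says that $\Theta/d\lambda$ agrees on two sheets of $X'$ exchanged by a reflection. By analytic continuation and Lemma \ref{trans}, it then agrees on two consecutive sheets at $P$. Since
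$$\Theta/d\lambda=-(c_1/m)\,\zeta_P^{-m-1}+\dots$$
and $\zeta_P$ is multiplied by $e^{2\pi i/m}$ from one sheet to the next, we get $c_1=0$. The same argument at $Q$ gives $c_2=0$, a contradiction.
\end{proof}

Fix such values $t$. For a given $q\neq0$, $\det\beta$ is, by \eqref{theta}, a polynomial in $\tau$. A circuit around $q=0$ adds a nonzero constant to $1/\tau$ and changes nothing else in \eqref{theta}. This polynomial therefore has infinitely many zeros, and we may treat $\tau$ as an independent variable.

The spaces of sections of the dualising sheaf with poles on $D$ form a vector bundle over the $q$-disc. The sets $R$ extend to a flat family, namely the zero scheme of $d\lambda$ over $\C\setminus\{0\}$. Letting $q\to0$, we conclude that for every $\tau\in\C$ there is a nonzero pair $(\omega_1,\omega_2)$ of odd sections of the dualising sheaf of $X_0$, with at most simple poles on $D$ and zeros at $P$ and $Q$, such that
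\begin{equation}\label{limit}
\omega_1(\Theta'_P+\tau u\,\nu)+\omega_2(\Theta'_Q+\tau v\,\nu)
\end{equation}
vanishes on the limit $R_0$ of $R$.

In the coordinates \eqref{node} we have $d\lambda=(x-y)\,dx/x$. So, at a node, $R_0$ is the double point $x=y$, $x^2=0$. Let $a$ be the branch with coordinate $x$. A differential $\Theta$ which is regular on both branches restricts to $\{\Theta\}\,x\cdot dx/x$ on this double point. Let $r_1,r_2$ and $r\neq0$ be the residues of $\omega_1,\omega_2$ and $\nu$ at $a$. The constant and the linear term of \eqref{limit} give
$$\tau r\,(u r_1+v r_2)=0,\qquad r_1\{\Theta'_P\}+r_2\{\Theta'_Q\}=O(\tau),$$
where we have scaled the pairs $(\omega_1,\omega_2)$ to have norm one.

Let $\tau\to0$ through nonzero values, and pass to a limit pair, which is again nonzero. At every node it satisfies
$$u r_1+v r_2=0,\qquad r_1\{\Theta'_P\}+r_2\{\Theta'_Q\}=0,$$
and Lemma \ref{wron} gives $r_1=r_2=0$. In case (b), the restrictions of $\omega_1,\omega_2$ to $E$ and $\mu E$ now have at most one simple pole, and so they vanish. Thus in both cases $(\omega_1,\omega_2)$ is a nonzero element of $W'\oplus W'$. The vanishing of \eqref{limit} for $\tau=0$ at the remaining points of $R_0$ says that $\beta'(\omega_1,\omega_2)=0$. This contradicts the choice of $X'$, and establishes Proposition \ref{main} and Theorem A.\qed

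\end{document}
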